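\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\newcommand{\ca}{\mathcal}
\DeclareMathOperator{\rk}{rk}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{con}[defi]{Conjecture}
\newtheorem{obs}[defi]{Observation}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prob}[defi]{Problem}

\title{Lower bounds and obstructions for pairwise disjoint perfect matchings in $r$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Thomassen [Factorizing regular graphs, \emph{J. Combin. Theory Ser. B}, 141 (2020), 343--351] conjectured that, for large $r$, every $r$-edge-connected $r$-graph has two disjoint perfect matchings. We prove that every $r$-graph of order $n$ has at least $r/\sqrt{2n}$ pairwise disjoint perfect matchings, and that a smallest $r$-graph without two disjoint perfect matchings has between $r^2/2$ and $6r^2$ vertices. With no restriction on the order, we show that a $t$-edge-connected $r$-graph whose bricks have at most $b$ vertices has at least $t/b^2$ pairwise disjoint perfect matchings.

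The conjecture itself remains open, but it fails after a small change. For every $r\ge4$ there is an $(r-1)$-edge-connected simple graph that has no two disjoint perfect matchings and becomes an $r$-edge-connected $r$-graph when the edges of a matching are doubled.

The same construction shows that the conjecture is equivalent to the statement that any two adjacent edges extend to two disjoint perfect matchings.
\end{abstract}

{\bf Keywords:} perfect matchings, regular graphs, $r$-graphs, poorly matchable graphs, edge-connectivity, bricks

\section{Introduction and motivation}

All graphs in this paper are finite and loopless, and parallel edges are allowed. An $r$-regular graph is an \emph{$r$-graph} if at least $r$ edges leave every vertex set of odd cardinality. A set of $k$ pairwise disjoint perfect matchings is called a \emph{$k$-PDPM}, and an $r$-graph with an $r$-PDPM is \emph{class $1$}. A graph is \emph{poorly matchable} if it has a perfect matching but no $2$-PDPM.

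An $r$-graph always has a perfect matching \cite{Seymour}. The Petersen graph shows that it need not have two disjoint ones, and Rizzi \cite{Rizzi} found poorly matchable $r$-graphs for all $r\ge4$. His examples contain edge-cuts of cardinality $4$. This suggests the following conjecture, in which $m(r)$ denotes the largest $k$ such that all $r$-edge-connected $r$-graphs have a $k$-PDPM.

\begin{con}[Thomassen \cite{Thomassen}]\label{con:T}
For all sufficiently large $r$, $m(r)\ge2$.
\end{con}

Work on $m(r)$ has mainly produced upper bounds. By results of Mattiolo and Steffen \cite{MS} and of Ma, Mattiolo, Steffen and Wolf \cite{MMSW}, $m(r)\le r-3$ for even $r\ge4$. The latter authors \cite{MMSW2} also constructed $2l$-edge-connected $r$-graphs without a $(3l-5)$-PDPM for $l\ge3$ and $r\ge2l$, and they pointed out how little is known about lower bounds. Strong lower bounds are available when the degree is linear in the order \cite{CKLOT,CFS}. For instance, Chen, Folz and Shan \cite{CFS} proved that a simple $r$-graph of large order $n$ is class $1$ if $r\ge2\lfloor n/10\rfloor$.

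We do not settle Conjecture \ref{con:T}. We prove it for two classes of graphs, and we show that a slightly stronger statement is false. Our first result holds for all $r$-graphs.

\begin{theo}\label{theo:order}
Every $r$-graph of order $n$ has at least $r/\sqrt{2n}$ pairwise disjoint perfect matchings. It also has two perfect matchings with fewer than $2n/r^2$ common edges.
\end{theo}

The second statement is best possible up to a constant factor, as is seen by taking disjoint copies of the graph in the next theorem.

\begin{theo}\label{theo:small}
For every $r\ge3$, there is a poorly matchable $r$-graph of order $6r^2-6r+2$.
\end{theo}

Both theorems are proved in Section \ref{sec:order}. They determine, up to a constant factor, the order at which Rizzi's phenomenon first occurs.

\begin{cor}
For $r\ge3$, a smallest poorly matchable $r$-graph has more than $r^2/2$ and fewer than $6r^2$ vertices.
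\end{cor}

Beyond quadratic order, edge-connectivity therefore has to be used. We do this in Section \ref{sec:bricks}. Recall that the tight cut decomposition splits a connected $r$-graph into bipartite graphs and \emph{bricks} \cite{Lovasz}. We call a graph \emph{$k$-flexible} if, for any $k$ distinct edges $e_1,\dots,e_k$ with a common end, it has a $k$-PDPM $\{N_1,\dots,N_k\}$ with $e_i\in N_i$ for all $i$.

\begin{theo}\label{theo:bricks}
Let $t,b\ge1$ and let $G$ be a $t$-edge-connected $r$-graph each of whose bricks is class $1$ or has at most $b$ vertices. Then $G$ is $\lceil t/b^2\rceil$-flexible. In particular, $G$ has at least $t/b^2$ pairwise disjoint perfect matchings.
\end{theo}

Thus Conjecture \ref{con:T} holds for graphs of any order whose bricks have fewer than $\sqrt r$ vertices. The linear dependence on $t$ cannot be improved, since for $l\ge4$ the examples of \cite{MMSW2} are assembled from bricks on ten vertices.

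One might expect that regularity matters in Conjecture \ref{con:T} only because it provides a random perfect matching in which every edge is unlikely to appear. In Section \ref{sec:double} we show that this property, even together with high edge-connectivity, does not suffice.

\begin{theo}\label{theo:double}
For every $r\ge4$, there is a poorly matchable $(r-1)$-edge-connected simple graph $H$ with a matching $F$ such that doubling the edges of $F$ turns $H$ into an $r$-edge-connected $r$-graph.
\end{theo}

All degrees of $H$ are $r-1$ or $r$, and $H$ has a random perfect matching that contains each edge with probability $1/r$ or $2/r$. In particular, $H$ still has a perfect matching after any set of fewer than $r/2$ edges is deleted. A proof of Conjecture \ref{con:T} must distinguish such graphs from $r$-graphs. The proof of Theorem \ref{theo:bricks} does so by an exact application of Hall's theorem.

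It was shown in \cite{MMSW} that, if $m(r)\ge2$, then every edge $e$ at a vertex $v$ of an $r$-edge-connected $r$-graph lies in a $2$-PDPM with each of at least $\lceil r/2\rceil$ other edges at $v$. In Section \ref{sec:equiv} we replace $\lceil r/2\rceil$ by $r-1$. That is, $m(r)\ge2$ if and only if all $r$-edge-connected $r$-graphs are $2$-flexible.

We do not know whether the first bound in Theorem \ref{theo:order} has the right order of magnitude when $n$ is much smaller than $r^2$.

\begin{prob}
Is there a constant $c>0$ such that every $r$-graph of order $n\ge r$ has at least $cr^2/n$ pairwise disjoint perfect matchings?
\end{prob}

\section{Basic definitions and results}

Let $G$ be a graph. For $X\subseteq V(G)$, let $\partial(X)$ be the set of edges with exactly one end in $X$, and write $\partial(v)$ for $\partial(\{v\})$. A vertex set or a component is \emph{odd} or \emph{even} according to its number of vertices. We write $c(G)$ for the number of components of $G$ and $o(G)$ for the number of odd ones. The \emph{multiplicity} of an edge is the number of edges with the same two ends. The \emph{underlying graph} of $G$ keeps one edge from every class of parallel edges. For $y\in\mathbb R^{E(G)}$ and $F\subseteq E(G)$, put $y(F)=\sum_{e\in F}y_e$.

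For a real number $\rho>0$, let $\ca P_\rho(G)$ be the set of non-negative vectors $y\in\mathbb R^{E(G)}$ such that $y(\partial(v))=\rho$ for every vertex $v$ and $y(\partial(X))\ge\rho$ for every odd set $X$.

\begin{theo}[Edmonds \cite{Edmonds}]\label{theo:Edmonds}
A vector belongs to $\ca P_\rho(G)$ if and only if it is a non-negative combination of incidence vectors of perfect matchings whose coefficients sum to $\rho$.
\end{theo}

Hence $G$ is an $r$-graph if and only if it has a random perfect matching that contains every edge with probability $1/r$. The next lemma is the usual uncrossing argument, see \cite{ELP,LRS}.

\begin{lem}\label{lem:laminar}
Let $G$ have order $n$ and let $y\in\ca P_\rho(G)$. There is a family $\ca L$ of fewer than $n/2$ vertex sets with the following property. If $d\in\mathbb R^{E(G)}$ vanishes outside the support of $y$, and $d(\partial(X))=0$ whenever $X\in\ca L$ or $|X|=1$, then $d(\partial(Y))=0$ for every odd set $Y$ with $y(\partial(Y))=\rho$.
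\end{lem}

\begin{proof}
Fix a vertex $z$. By taking complements, it suffices to consider the family $\ca T$ of odd sets $Y$ with $z\notin Y$ and $y(\partial(Y))=\rho$. Say that two sets cross if they meet and neither contains the other. Take a maximal subfamily of $\ca T$ without crossing sets, and let $\ca L$ consist of its members of size at least $3$. By induction, a member of size $m$ contains at most $(m-1)/2$ members of $\ca L$, including itself. Thus $|\ca L|<n/2$.

Suppose that $Y\in\ca T$ has $d(\partial(Y))\ne0$ and, subject to this, crosses as few members of $\ca L$ as possible. By maximality it crosses some $X\in\ca L$. Let $Y_1,Y_2$ be $X\cap Y,X\cup Y$ if $X\cap Y$ is odd, and $X\setminus Y,Y\setminus X$ otherwise. Both sets are odd, and no edge is counted more often in $\partial(Y_1)$ and $\partial(Y_2)$ than in $\partial(X)$ and $\partial(Y)$. It follows that $Y_1,Y_2\in\ca T$ and that the two counts agree on the support of $y$. Hence $d(\partial(Y_1))+d(\partial(Y_2))=d(\partial(Y))\ne0$. However, neither $Y_i$ crosses $X$, and every member of $\ca L$ that crosses $Y_i$ also crosses $Y$. This contradicts the choice of $Y$.
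\end{proof}

Besides the theorems of Hall and Tutte, we use the following case of the Gallai--Edmonds structure theorem, see \cite{LP}.

\begin{theo}\label{theo:GE}
Let $H$ be a graph with a perfect matching and let $z\in V(H)$. Let $D$ be the set of vertices $v\ne z$ for which $H-z-v$ has a perfect matching, and let $A$ be the set of vertices of $H-z-D$ with a neighbor in $D$. Then the following statements hold.\\
(i) $H[D]$ has exactly $|A|+1$ components, and they are odd. All other components of $H-z-A$ are even.\\
(ii) Every non-empty $A'\subseteq A$ has neighbors in more than $|A'|$ components of $H[D]$.\\
(iii) For $v\in D$, no perfect matching of $H-z-v$ has an edge with both ends in $A$.
\end{theo}

Let $G$ and $G'$ be disjoint $r$-regular graphs, let $x\in V(G)$ and $z\in V(G')$, and fix a bijection between $\partial_G(x)$ and $\partial_{G'}(z)$. To \emph{replace $x$ by $(G',z)$} means to delete $x$ and $z$ and to merge every pair of corresponding edges into one edge.

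\begin{lem}[\cite{MMSW}]\label{lem:replace}
If $G$ and $G'$ are $r$-edge-connected and $r$-regular, then so is every graph obtained from $G$ by replacing a vertex by $(G',z)$.
\end{lem}

If both graphs have even order, then the new graph has even order and hence is an $r$-graph.

\begin{obs}\label{obs:six}
A class $1$ $r$-regular graph with at most six vertices and all multiplicities at most $r/2$ is $r$-edge-connected.
\end{obs}

\begin{proof}
A cut with odd sides meets all $r$ perfect matchings of an $r$-PDPM. A cut with even sides has a side with two vertices, so it has at least $2r-2\cdot\frac r2=r$ edges.
\end{proof}

Finally, let $P$ be the Petersen graph and let $M_0,\dots,M_5$ be its six perfect matchings. Every edge of $P$ lies in exactly two of them, and any two of them have exactly one common edge. We denote the common edge of $M_0$ and $M_1$ by $u_1v_1$.

\section{Proofs of Theorems \ref{theo:order} and \ref{theo:small}}\label{sec:order}

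\subsection{The lower bound}

We split a fractional packing of perfect matchings into two parts that overlap in few edges. The overlap is bounded by counting constraints at an extreme point, as in iterative rounding \cite{LRS}.

\begin{lem}\label{lem:split}
Let $G$ have order $n$, let $y\in\ca P_\rho(G)$ have all entries at most $1$, and let $0<s<\rho$. There are a perfect matching $M$ in the support of $y$ and a vector $y'\in\ca P_{\rho-s}(G)$ such that $y'\le y$ and $y'(M)<\frac{n}{2s}$.
\end{lem}

\begin{proof}
The polytope
\[
Q=\{x\in\ca P_s(G): y-x\in\ca P_{\rho-s}(G)\}
\]
contains $\frac s\rho y$. Let $x$ be an extreme point of $Q$, put $y'=y-x$, and let $U$ be the set of edges on which both $x$ and $y'$ are positive. Let $\ca L$ and $\ca L'$ be the families given by Lemma \ref{lem:laminar} for $x$ and $y'$.

Suppose that $|U|\ge2n$. The equations $d(\partial(X))=0$, where $X$ is a singleton or belongs to $\ca L\cup\ca L'$, number fewer than $2n$. So they have a non-zero solution $d$ supported on $U$. By Lemma \ref{lem:laminar}, $d$ sums to zero on every odd cut whose inequality holds with equality for $x$ or for $y'$. Hence $x\pm\varepsilon d\in Q$ for small $\varepsilon>0$, a contradiction.

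Thus $|U|<2n$. As $x_e+y'_e\le1$, we obtain
\[
\sum_{e\in E(G)}x_ey'_e\le\frac{|U|}4<\frac n2 .
\]
By Theorem \ref{theo:Edmonds}, $x/s$ is a convex combination of perfect matchings in the support of $x$. One of them satisfies $y'(M)<\frac n{2s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:order}]
Let $G$ be an $r$-graph of order $n$ and put $s=\sqrt{n/2}$. We show by induction on $j\ge0$ that, if $y\in\ca P_\rho(G)$ has entries at most $1$ and $\rho>2js$, then its support contains $j+1$ pairwise disjoint perfect matchings.

For $j=0$ this follows from Theorem \ref{theo:Edmonds}. For $j\ge1$, take $M$ and $y'$ from Lemma \ref{lem:split}, so that $y'(M)<s$. Write $y'$ as a combination of perfect matchings and discard those that meet $M$. Their coefficients sum to at most $y'(M)$. What remains is a vector $y''\le y$ that vanishes on $M$ and belongs to $\ca P_{\rho''}(G)$ for some $\rho''>\rho-2s>2(j-1)s$. Apply the induction hypothesis to $y''$ and add $M$.

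The all-ones vector lies in $\ca P_r(G)$, so the first statement follows with $j=\lceil r/\sqrt{2n}\,\rceil-1$. For the second one, apply Lemma \ref{lem:split} to the all-ones vector with $s=r/2$. This gives $M$ and $y'\in\ca P_{r/2}(G)$ with $y'(M)<n/r$. Since $2y'/r$ is a convex combination of perfect matchings, one of them has fewer than $2n/r^2$ edges in $M$.
\end{proof}

\subsection{The graph $W_r$}

Let $r\ge3$. We first construct a graph in which any two perfect matchings share an edge or are forced to cross. The idea resembles that of the Escher walls, see \cite{Reed}.

Transform the word $a_1\cdots a_r\,b_1\cdots b_r$ into $a_1b_1a_2b_2\cdots a_rb_r$ by moving first $b_1$, then $b_2$, and so on, to the left. This takes $\binom r2$ \emph{swaps} of neighboring letters, one for each pair $a_j,b_i$ with $i<j$.

The graph $W_r$ has two vertices $a,b$ and, for every swap $\tau$, two vertices $p_\tau,q_\tau$ joined by $r-2$ parallel edges. Further edges are assigned to the letters. If $a_i$ takes part in the swaps $\tau_1,\dots,\tau_m$, in this order, then its edges are
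\[
ap_{\tau_1},\quad q_{\tau_1}p_{\tau_2},\quad\dots,\quad q_{\tau_{m-1}}p_{\tau_m},
\]
and its \emph{last vertex} is $q_{\tau_m}$. If $m=0$, then it gets none of these edges and its last vertex is $a$. Treat $b_i$ in the same way, with $b$ in place of $a$. Finally, join the last vertices of $a_i$ and $b_i$ by an edge $e_i$, which is regarded as the final edge of both letters. It is not a loop, since $a_i$ and $b_i$ are never swapped with each other. The graph $W_r$ is $r$-regular.

A perfect matching of $W_r$ \emph{uses} the swap $\tau$ if it does not match $p_\tau$ to $q_\tau$.

\begin{lem}\label{lem:cross}
Any two perfect matchings of $W_r$ contain a common edge $e_i$ or use a common swap.
\end{lem}

\begin{proof}
Let $M$ be a perfect matching. Without $e_1,\dots,e_r$ the graph is bipartite, with the vertices $p_\tau$ on one side. The other side has two more vertices and contains the ends of all $e_i$. Hence $M$ contains exactly one edge $e_i$.

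Put a token on the letter among $a_1,\dots,a_r$ whose edge covers $a$ in $M$, and perform the swaps in order. When the letter carrying the token takes part in a swap $\tau$, its edge to $p_\tau$ belongs to $M$. Then $M$ uses $\tau$, and $q_\tau$ is covered by the next edge of one of the two swapped letters. Move the token to that letter. At the end, the final edge of the letter carrying the token belongs to $M$, so the token is in position $2i-1$ or $2i$ of the word. Call it the $a$-token of $M$, and define the $b$-token likewise.

Now let $M'$ be a perfect matching that contains $e_j$, where without loss of generality $i<j$. The $b$-token of $M$ starts to the right of the $a$-token of $M'$ and ends to its left. During a swap, a token in one of the two affected positions stays in one of them, and any other token does not move. So there is a swap in which both tokens take part, and it is used by $M$ and $M'$.
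\end{proof}

\subsection{The graph $G_r$}

Following Rizzi \cite{Rizzi}, we use the Petersen graph to forbid the second alternative. Let $P_r$ be obtained from $P-u_1v_1$ by giving the four remaining edges of $M_0$ multiplicity $r-2$. Construct $G_r$ from $W_r$ as follows. For every swap $\tau$, delete the edges between $p_\tau$ and $q_\tau$, add a copy of $P_r$, and join $p_\tau$ to $u_1$ and $q_\tau$ to $v_1$ by $r-2$ edges each. The graph $G_r$ is $r$-regular and has order $2+12\binom r2=6r^2-6r+2$.

\begin{proof}[Proof of Theorem \ref{theo:small}]
Since $P_r$ has even order, a perfect matching of $G_r$ matches both or neither of $p_\tau,q_\tau$ into the copy belonging to $\tau$. It therefore induces a perfect matching of $W_r$. If that matching uses $\tau$, then the copy is covered by one of $M_2,\dots,M_5$. Any two of these four matchings, equal or not, have a common edge outside $M_0$, and such an edge has multiplicity $1$. By Lemma \ref{lem:cross}, any two perfect matchings of $G_r$ intersect.

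To see that $G_r$ is an $r$-graph, we describe a random perfect matching. Choose $i\in\{1,\dots,r\}$ uniformly and take all edges of $a_i$ and $b_i$. For a swap involving one of these letters, cover its copy by one of $M_2,\dots,M_5$, chosen uniformly. For any other swap $\tau$, take edges $p_\tau u_1$ and $q_\tau v_1$, together with $M_0\setminus\{u_1v_1\}$ or $M_1\setminus\{u_1v_1\}$, chosen with probabilities proportional to $r-\frac52$ and $\frac12$. Among parallel edges in the copies and at their attachments, choose uniformly.

A given swap involves $a_i$ or $b_i$ with probability $2/r$. So in its copy $M_0$ is chosen with probability $(r-\frac52)/r$, and each of $M_1,\dots,M_5$ with probability $\frac1{2r}$. Since each edge of $P$ lies in two perfect matchings, every edge of $G_r$ is chosen with probability $1/r$.
\end{proof}

\section{Proof of Theorem \ref{theo:bricks}}\label{sec:bricks}

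Call a connected graph $H$ of even order \emph{elementary} if every non-empty $S\subseteq V(H)$ satisfies $o(H-S)\le|S|$, with equality only if $H-S$ has no even component. By Tutte's theorem, such a graph has a perfect matching. Elementary graphs and their barriers were studied by Kotzig and Lov\'asz, see \cite[Chapter 5]{LP}. We only need the definition just given.

\subsection{Extending the edges at a vertex}

The following lemma extends all $r$ edges at a vertex to perfect matchings that are pairwise disjoint outside a given elementary subgraph.

\begin{lem}\label{lem:Hall}
Let $G$ be an $r$-graph with an elementary spanning subgraph $H$, and let $z\in V(G)$. There are pairwise disjoint sets $F_e\subseteq E(G)\setminus\partial_G(z)$, for $e\in\partial_G(z)$, such that each $e$ lies in a perfect matching contained in $E(H)\cup F_e\cup\{e\}$.
\end{lem}

\begin{proof}
Let $n=|V(G)|$. Take $D$ and $A$ from Theorem \ref{theo:GE} and put $K=A\cup\{z\}$. Then $o(H-K)=|K|$, so $H-K$ has no even component and $V(G)=K\cup D$. Let $H'$ be obtained from $H$ by deleting the edges with both ends in $K$. By Theorem \ref{theo:GE}(iii), $H'-z-v$ has a perfect matching for every $v\in D$.

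Consider a set $S$ with $z\in S\subseteq K$. A component of $H'-S$ consists of a set $A'\subseteq A$ and some components of $H[D]$. The number of these components exceeds $|A'|$. This is clear if $A'$ is empty, and follows from Theorem \ref{theo:GE}(ii) otherwise. The excesses sum to $|K|-|K\setminus S|=|S|$, so
\begin{equation}\label{eq:comp}
c(H'-S)\le|S|.
\end{equation}
We call $S$ a \emph{barrier} if $z\in S\subseteq K$ and equality holds in \eqref{eq:comp}. In that case every excess is $1$, and so all components of $H'-S$ are odd. Both $\{z\}$ and $K$ are barriers. Say that $S$ \emph{touches} an edge of $G$ unless both ends of the edge lie in the same component of $H'-S$. An edge touched by $S$ is touched by every superset of $S$.

\medskip
{\bf Claim 1}. If $z\in S\subseteq V(G)$ and $o(H'-S)\ge|S|$, then $S$ is a barrier.

For $v\in S\setminus\{z\}$, the set $S\setminus\{z,v\}$ violates Tutte's condition in $H'-z-v$, so $v\notin D$. Thus $S\subseteq K$, and the claim follows from \eqref{eq:comp}.

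\medskip
{\bf Claim 2}. If $S$ and $T$ are barriers, then so are $S\cap T$ and $S\cup T$. Moreover, every edge touched by $S\cup T$ is touched by $S$ or by $T$.

Let $\rk$ be the rank function of the cycle matroid of $G$, and write $E_X=E(H'-X)$. For $z\in X\subseteq K$, inequality \eqref{eq:comp} gives
\[
\rk E_X=n-|X|-c(H'-X)\ge n-2|X|,
\]
with equality exactly for barriers. We have $E_S\cap E_T=E_{S\cup T}$, and $E_S\cup E_T=E_{S\cap T}$ because $K$ is independent in $H'$. By submodularity,
\[
2n-2|S|-2|T|=\rk E_S+\rk E_T\ge\rk E_{S\cup T}+\rk E_{S\cap T}\ge2n-2|S|-2|T|.
\]
Equality holds throughout, which proves the first part. If neither $S$ nor $T$ touches an edge $g$, then adding $g$ does not increase the rank of $E_S$ or of $E_T$. Using submodularity again,
\[
\rk(E_{S\cup T}\cup\{g\})\le\rk E_S+\rk E_T-\rk E_{S\cap T}=\rk E_{S\cup T}.
\]
So the ends of $g$ are joined by a path in $H'-(S\cup T)$, as required.

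\medskip
{\bf Claim 3}. A barrier $S$ touches at least $r|S|$ edges.

The vertices of $S$ and the components of $H'-S$ partition $V(G)$ into $2|S|$ odd sets. At least $r$ edges of $G$ leave each of them, and the touched edges are exactly those joining two different sets.

\medskip
For $v\in K$, let $S_v$ be the smallest barrier containing $v$. It exists by Claim 2. A \emph{demand} is a pair $(f,v)$ with $v\in K$ and $f\in\partial_G(v)$. Consider a non-empty set of demands, and let $Y$ be the set of their vertices. There are at most $r|Y|$ demands in the set. By Claims 2 and 3, the barrier $\bigcup_{v\in Y}S_v$ touches at least $r|Y|$ edges, and each of them is touched by $S_v$ for some $v\in Y$. Hall's theorem now gives an injective map $\varphi$ from the demands to $E(G)$ such that $S_v$ touches $\varphi(f,v)$ for every demand $(f,v)$.

The barrier $S_z=\{z\}$ touches only the $r$ edges of $\partial_G(z)$, so these edges are the images of the $r$ demands at $z$. For a demand $(f,v)$ with $v\ne z$, call $\varphi(f,v)$ a \emph{child} of $f$. Every edge is a child of at most one edge, and no edge of $\partial_G(z)$ is a child. Hence the edges of $\partial_G(z)$ are the roots of pairwise disjoint finite trees. For $e\in\partial_G(z)$, let $F_e$ be the set of proper descendants of $e$.

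It remains to show, for $e=zv$, that $(H'+F_e)-z-v$ has a perfect matching, where $H'+F_e$ has edge set $E(H')\cup F_e$. Suppose not. By Tutte's theorem and parity, there is a set $S\supseteq\{z,v\}$ with $o((H'+F_e)-S)\ge|S|$. Deleting edges does not decrease the number of odd components, so $S$ is a barrier by Claim 1. As $H'-S$ has only $|S|$ components, no edge of $F_e$ joins two of them.

Among the edges of $F_e\cup\{e\}$ with an end in $S\setminus\{z\}$, choose an edge $f$ of maximum depth in the tree, and let $w$ be such an end. This is possible because $e$ is a candidate. The child $g=\varphi(f,w)$ is touched by $S_w\subseteq S$ and hence by $S$. It is not incident with $z$, and by the choice of $f$ it has no other end in $S$. So $g\in F_e$ joins two components of $H'-S$, a contradiction.
\end{proof}

\begin{lem}\label{lem:light}
Let $G$ be a $t$-edge-connected $r$-graph and let $1\le k\le r$. If fewer than $t/2$ edges of $G$ have multiplicity less than $k$, then $G$ is $k$-flexible.
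\end{lem}

\begin{proof}
Let $H$ be the spanning subgraph formed by the edges of multiplicity at least $k$. It is connected. Let $S$ be a non-empty vertex set such that $H-S$ has $p$ odd and $q$ even components. Counting the edges of $G$ that leave these components gives
\[
rp+tq<r|S|+t .
\]
Since $t\le r$, we have $p\le|S|$, and $p=|S|$ implies $q=0$. Thus $H$ is elementary.

Given $k$ edges at a vertex $z$, take the corresponding $k$ perfect matchings from Lemma \ref{lem:Hall}. Two of them can only share edges of $H-z$. Every class of parallel edges of $H-z$ has at least $k$ members, and each matching uses at most one. So we can assign distinct members of the class to the matchings that use it.
\end{proof}

\subsection{Decomposing along $r$-cuts}

An \emph{$r$-cut} of an $r$-graph $G$ is a cut $\partial(X)$ with exactly $r$ edges such that $X$ is odd and $3\le|X|\le|V(G)|-3$. Its two \emph{contractions} arise by shrinking $X$ or its complement to a single vertex and deleting loops. They are $r$-graphs, and they are $t$-edge-connected if $G$ is.

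\begin{obs}\label{obs:glue}
If both contractions of an $r$-cut of $G$ are $k$-flexible, then $G$ is $k$-flexible.
\end{obs}

\begin{proof}
Extend the given edges to a $k$-PDPM in the contraction that retains their common end. Its members contain $k$ distinct edges of the cut. Extend these to a $k$-PDPM of the other contraction, and unite the matchings that contain the same edge of the cut.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:bricks}]
Put $k=\lceil t/b^2\rceil$. A tight cut meets every perfect matching exactly once, so it has $r$ edges by Theorem \ref{theo:Edmonds}. The tight cut decomposition therefore proceeds along $r$-cuts, and its members are $t$-edge-connected $r$-graphs. By Observation \ref{obs:glue}, it suffices to show that they are $k$-flexible. This is clear for those of class $1$, which include the bipartite ones. Every other member has at most $b$ vertices, and so at most $(k-1)\binom b2<t/2$ of its edges have multiplicity less than $k$. Lemma \ref{lem:light} applies.
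\end{proof}

\section{Proof of Theorem \ref{theo:double}}\label{sec:double}

Throughout this section, $r\ge4$. We amplify an obstruction on two edges until it affects all perfect matchings. Each step uses three copies of the previous graph and forces a matching to activate at least two of them. Any two matchings then activate a common copy.

\begin{defi}
A \emph{gadget} is a triple $\Gamma=(G,z,R)$, where $G$ is an $r$-edge-connected $r$-graph, $z\in V(G)$ and $R\subseteq\partial(z)$. Its \emph{weight} is $|R|$. A \emph{cover} of $\Gamma$ is a set $N\subseteq E(G)$ that has exactly one edge at every vertex other than $z$ and satisfies $N\cap\partial(z)\subseteq R$.
\end{defi}

A cover has an odd number of edges at $z$, because $G$ has even order. A \emph{copy} of $\Gamma$ in a graph is a vertex set $X$ such that shrinking the complement of $X$ gives $G$, with the new vertex as $z$. We fix an identification of $E(G)$ with the edges that have an end in $X$. An edge set \emph{activates} $X$ if its edges with an end in $X$ form a cover of $\Gamma$. Replacing a vertex by $(G,z)$ creates a copy of $\Gamma$, and it preserves all copies of gadgets that avoid the two deleted vertices.

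\subsection{The amplification}

\begin{lem}\label{lem:amplify}
For every gadget $\Gamma=(G,z,R)$ of weight $2$, there is an $r$-edge-connected $r$-graph $G^*$ with a family $\ca X$ of pairwise disjoint copies of $\Gamma$ such that the following statements hold.\\
(i) Any two perfect matchings of $G^*$ activate a common member of $\ca X$.\\
(ii) An edge that joins two members of $\ca X$ corresponds to an edge of $R$ in both.
\end{lem}

\begin{proof}
Call a gadget \emph{good} if it contains a family of pairwise disjoint copies of $\Gamma$ that avoid its distinguished vertex and satisfy (ii), such that any two of its covers activate a common copy. The gadget $\Gamma$ is good.

Suppose that $\Gamma'=(G',z',R')$ is the good gadget constructed so far and that it has weight $w<\lceil2r/3\rceil$. We construct one of weight
\[
w^+=\min\{\lfloor3w/2\rfloor,\lceil2r/3\rceil\}.
\]
Note that $w<w^+$ and $3\le w^+\le r-1$. Let $J$ be the graph on $\{s,y_0,y_1,x_0,x_1,x_2\}$ that is the disjoint union of the $r$ perfect matchings
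\begin{align*}
&\{sy_\ell,\ y_{\ell+1}x_\ell,\ x_{\ell+1}x_{\ell+2}\} &&\text{for }1\le\ell\le w^+,\\
&\{sx_\ell,\ y_0x_{\ell+1},\ y_1x_{\ell+2}\} &&\text{for }w^+<\ell\le r,
\end{align*}
where the indices of $y$ are taken modulo $2$ and those of $x$ modulo $3$. An edge $sy_j$ has multiplicity at most $\lceil w^+/2\rceil\le r/2$. An edge $y_jx_i$ has multiplicity at most
\[
\Big\lceil\frac{w^+}6\Big\rceil+\Big\lceil\frac{r-w^+}3\Big\rceil
\le\Big\lfloor\frac{w^+}3\Big\rfloor+\Big\lceil\frac{r-w^+}3\Big\rceil
\le\Big\lceil\frac r3\Big\rceil\le\frac r2 ,
\]
and all other multiplicities are at most $\lceil r/3\rceil$ as well. By Observation \ref{obs:six}, $J$ is $r$-edge-connected.

Call the edges among $x_0,x_1,x_2$ \emph{triangle edges}. Each $x_i$ is incident with at most $\lceil2w^+/3\rceil\le w$ of them. So we can replace each $x_i$ by its own copy of $(G',z')$ in such a way that the triangle edges at $x_i$ correspond to edges of $R'$. By Lemma \ref{lem:replace}, the resulting graph $G^+$ is an $r$-edge-connected $r$-graph. Let $R^+$ consist of the $w^+$ edges between $s$ and $\{y_0,y_1\}$.

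Let $N$ be a cover of $(G^+,s,R^+)$. It has at least one edge at $s$, and all its edges at $s$ end in $\{y_0,y_1\}$. Hence at most one edge of $N$ joins $\{s,y_0,y_1\}$ to the three copies of $\Gamma'$. For at least two of these copies, all edges of $N$ that leave them are triangle edges, and so $N$ activates them. Consequently, any two covers activate a common copy of $\Gamma'$, and inside it a common copy of $\Gamma$.

The only edges between different copies of $\Gamma'$ are triangle edges. In the first step, where $\Gamma'=\Gamma$, they satisfy (ii). In later steps they meet no copy of $\Gamma$, since the edges of $R'$ end at the vertices $y_0,y_1$ of the previous step. Thus the new gadget is good.

Eventually we reach a good gadget $\Gamma'$ of weight $\lceil2r/3\rceil\ge3$. Take the graph on $\{s,x_0,x_1,x_2\}$ that is the disjoint union of the perfect matchings $\{sx_\ell,x_{\ell+1}x_{\ell+2}\}$ for $1\le\ell\le r$. It is $r$-edge-connected by Observation \ref{obs:six}, and each $x_i$ is incident with at most $\lceil2r/3\rceil$ triangle edges. Replace $x_0,x_1,x_2$ as before to obtain $G^*$. A perfect matching of $G^*$ has only one edge at $s$, so it activates at least two of the three copies of $\Gamma'$. Statements (i) and (ii) follow as above.
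\end{proof}

\subsection{The graph $H$}

Let $B$ be the graph on $\{z,y,a,a'\}$ that consists of two copies of the perfect matching $\{zy,aa'\}$, of $\lfloor r/2\rfloor-1$ copies of $\{za,ya'\}$, and of $\lceil r/2\rceil-1$ copies of $\{za',ya\}$. Let $R$ consist of the two edges between $z$ and $y$. By Observation \ref{obs:six}, $(B,z,R)$ is a gadget of weight $2$. Each of its covers consists of one edge $zy$ and one edge $aa'$.

\begin{proof}[Proof of Theorem \ref{theo:double}]
Apply Lemma \ref{lem:amplify} to $(B,z,R)$. In the resulting graph $G^*$, call the copies of $\{a,a'\}$ \emph{special pairs}. By (i), for any two perfect matchings there is a special pair that is matched in both. By (ii), no edge joins two different special pairs.

Now apply Meredith's extension \cite{Meredith} to every vertex outside the special pairs, that is, replace it by $(K_{r,r},v)$ for a vertex $v$ of $K_{r,r}$. By Lemma \ref{lem:replace}, this gives an $r$-edge-connected $r$-graph $G$. Every perfect matching of $G$ has exactly one edge leaving each inserted $K_{r,r-1}$, so it induces a perfect matching of $G^*$. The only parallel edges of $G$ are the double edges on the special pairs. Hence the underlying graph $H$ of $G$ is poorly matchable, and $G$ arises from $H$ by doubling a matching.

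It remains to check the edge-connectivity of $H$. A cut that separates at most one special pair has at least $r-1$ edges, since $G$ is $r$-edge-connected. The two vertices of a special pair are joined in $H$ by $\lfloor r/2\rfloor$ edge-disjoint paths, namely the edge between them and $\lfloor r/2\rfloor-1$ paths through the $K_{r,r-1}$ that replaces their copy of $y$. The paths for different pairs are disjoint. So a cut that separates two special pairs has at least $2\lfloor r/2\rfloor\ge r-1$ edges.
\end{proof}

\section{Equivalences for statements on the existence of a $2$-PDPM}\label{sec:equiv}

In the previous proof, the double edge can be exchanged for any two adjacent edges that do not extend to a $2$-PDPM. Hence a single such pair would suffice to produce a poorly matchable $r$-edge-connected $r$-graph.

\begin{theo}\label{theo:equiv}
For $r\ge4$, the following statements are equivalent.\\
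(i) $m(r)\ge2$.\\
(ii) Every $r$-edge-connected $r$-graph is $2$-flexible.\\
(iii) Every $r$-edge-connected $r$-graph without an $r$-cut is $2$-flexible.
\end{theo}

\begin{proof}
Statement (ii) contains (i) and (iii). By Observation \ref{obs:glue} and induction on the order, (iii) implies (ii).

$(i)\Rightarrow(ii)$. Suppose that $G$ is an $r$-edge-connected $r$-graph with two edges $e,e'$ at a vertex $v$ that do not extend to a $2$-PDPM. In the graph $B$, replace $a'$ by $(G,v)$ so that the two edges between $a$ and $a'$ correspond to $e$ and $e'$. By Lemma \ref{lem:replace}, we obtain a gadget $(B',z,R)$ of weight $2$.

A cover of this gadget has exactly one edge at $z$, and this edge covers $y$. So it matches $a$ into $G-v$ and has no other edge leaving $G-v$. It thus induces a perfect matching of $G$ that contains $e$ or $e'$. By the choice of $e$ and $e'$, no two covers are disjoint. Lemma \ref{lem:amplify} now gives an $r$-edge-connected $r$-graph without a $2$-PDPM, contrary to (i).
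\end{proof}

\end{document}
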